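# Universal Filtering and Denoising via Hidden Markov Models of Growing Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary ergodic source with unknown law is observed through a known discrete memoryless channel whose matrix is positive and has full row rank. We study the estimator that fits a hidden Markov process by maximum likelihood and takes the Bayes response to the fitted posterior. Moon and Weissman proved that a randomized family of such filters is optimal in an iterated limit, under a positivity condition on the source. We show that a single deterministic filter, whose order grows at any rate $o(\log n)$, is almost surely optimal for every source and every fixed lookahead. An order $C\log n$ can fail. The forward-backward smoother of the same model is shown to be a universal denoiser, through a new inequality between erasure divergence and relative entropy. Finally, the rank condition is replaced by one that is necessary and sufficient for any universal scheme to exist.

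## 1 Introduction

A finite-alphabet signal corrupted by a known, invertible discrete memoryless channel (DMC) can be denoised asymptotically as well without knowledge of its law as with it. This was established by the DUDE [1]. The causal version of the problem, called *filtering*, was solved in [2] by a reduction to universal prediction.

More recently, Yan, Jeong, Sagan and Weissman [3] turned any universal probability assignment for the noisy signal into a universal filter with fixed lookahead $\ell$. Their excess loss bound has order $\sqrt{(\ell+1)D/n}$, where $D$ is the relative entropy between the true and assumed laws of the noisy block. It gives no guarantee when the whole block is used, a case covered instead by a bound in terms of the *erasure divergence* [4]. They left open whether the lookahead may grow, and how the two bounds are related.

A common practice is different from all these schemes. One models the noisy signal as a hidden Markov process (HMP), estimates the parameter by maximum likelihood (ML), and runs the forward or forward-backward recursion. For a fixed model, misspecified ML estimation is well understood [5]. For general model families, the ML plug-in need not be universal [6].

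The closest earlier result is that of Moon and Weissman [7]. They assume $P(X_0|X_{-k}^{-1})\ge\delta_k>0$ almost surely for every $k$, with the numbers $\delta_k$ used in the design. Their filter has a fixed order $k$ and randomizes its decisions at a level $\epsilon$. It reaches the optimum when $n\to\infty$, then $k\to\infty$, then $\epsilon\to0$. They ask whether $k$ can be tied to $n$ in a single scheme, whether the positivity assumption can be loosened, and whether the approach extends to denoising.

We answer all three questions and go further in two directions.

- One deterministic ML filter is almost surely optimal for every stationary ergodic source and every fixed lookahead (Theorem 1). Its order may grow at any rate $o(\log n)$, and this cannot be relaxed to $O(\log n)$ (Proposition 1).
- If the assumed law is the output of some input law through the positive channel, small normalized relative entropy forces small normalized erasure divergence for every stationary source (Theorem 2). This fails for general probability assignments. The two facts settle the whole-block case of the question in [3], and lead to universality of the ML smoother (Theorem 3).
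- The works [1–3, 7] assume that the channel can be inverted. For positive channels of any rank we determine exactly when universal estimation is possible, and show that the ML scheme then achieves it (Theorem 4).

The mere existence of universal schemes for invertible channels is not new. The schemes of [1–3] also allow zeros in the channel matrix, which we, like [7], do not.

Section 2 fixes notation and Section 3 states the problem. Section 4 describes the filter and proves the main theorem. Sections 5 and 6 treat denoising and singular channels, and Section 7 lists what remains open. Technical proofs are collected in the appendices.

## 2 Notation and preliminaries

### 2-A General notation

The clean, noisy and reconstruction alphabets $\mathcal A,\mathcal Z,\hat{\mathcal A}$ are finite, with $\mathcal A=\{0,\dots,M-1\}$ and $M\ge2$. The channel matrix satisfies $\Pi(x,z)\ge\pi>0$ throughout, and has columns $\Pi_z$. The loss matrix $\Lambda$ has columns $\lambda_a$. The Bayes response is $B(v)=\arg\min_a\langle v,\lambda_a\rangle$, with ties broken by a fixed order.

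Probability vectors are rows, $\|\cdot\|$ is the $\ell_1$ norm, $\odot$ is the entrywise product, and logarithms are natural. We write $Z^m_{\setminus t}$ for $Z^m$ with $Z_t$ omitted.

A law $Q$ of the clean signal is called an *input law*, and is extended to the noisy signal through $\Pi$. Under any input law, the conditional probability of $r$ output symbols given any other outputs is at least $\pi^r$. The true law is $P$, and $E$ is expectation under $P$. Unless stated otherwise, the source is two-sided, stationary and ergodic, and hence so is $(X,Z)$.

We use the following standard facts.

- **(F1)** Probability vectors whose entrywise ratios lie in $[e^{-a},e^a]$ are at distance at most $2a$.
- **(F2)** Conditioning two laws on an event of probability at least $p$ under both multiplies their distance by at most $2/p$.
- **(F3)** Let $(\mathcal G_t)$ be a filtration. If the $D_t$ are uniformly bounded, $D_t$ is $\mathcal G_{t+\ell}$-measurable and $E[D_t|\mathcal G_{t-1}]=0$, then $\frac1N\sum_{t\le N}D_t\to0$ a.s. (Apply Azuma's inequality on each residue class modulo $\ell+1$.)
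- **(F4)** If uniformly bounded $g_t$ converge a.s. to $g$ and $T$ is the ergodic shift, then $\frac1N\sum_{t\le N}g_t\circ T^t\to Eg$ a.s. [8].

### 2-B Hidden Markov processes

#### 2-B.1 Definition

For $0<\delta\le1/M$, let $\Theta(k,\delta)$ be the set of transition arrays $\theta(a|s)$, with $a\in\mathcal A$ and $s\in\mathcal A^k$, whose entries are all at least $\delta$. The corresponding input law is

$$Q_\theta(x^m)=\prod_{t=1}^m\theta(x_t|x_{t-k}^{t-1}),\qquad x_t=0\text{ for }t\le0 .$$

A schedule $(k_n,\delta_n)$ is *admissible* if it is constant on each dyadic block $2^i\le n<2^{i+1}$ and

$$k_n\to\infty,\qquad\delta_n\to0,\qquad k_n\log(1/\delta_n)=o(\log n).\tag{1}$$

An example is $k_n=\lceil\sqrt{i+1}\rceil$, $\delta_n=1/(M+i)$. Any blockwise constant $k_n\to\infty$ with $k_n=o(\log n)$ satisfies (1) if $\delta_n$ decreases slowly enough. Put $\Theta_n=\Theta(k_n,\delta_n)$.

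#### 2-B.2 Maximum likelihood estimation

For $m\le n$ let $V_n(m)=\max_{\theta\in\Theta_n}\log Q_\theta(Z^m)$. Fix $\gamma\in(0,1/2)$ and define the set of near-maximizers

$$S_n=\{\theta\in\Theta_n:\ \log Q_\theta(Z^n)\ge V_n(n)-n^\gamma\}.$$

An *ML estimator* will mean any function $\theta_n$ of $Z^n$ with values in $S_n$. Exact maximizers qualify. So does a maximizer over $\Theta_n$ for $Z^{n-j}$ whenever $j\log(1/\pi)\le n^\gamma$. Hence $O(n^{1-\gamma})$ fits suffice up to time $n$.

We also need a finite net. Cut the range of the vector $(\log\theta(a|s))_{a,s}$ into cubes of side $n^{-2}$, and choose one point of $\Theta_n$ in each cube that meets it. Call the resulting set $\mathcal N_n$, and write $\tilde\theta$ for the point chosen in the cube of $\theta$. By (1), $M^{k_n+1}=n^{o(1)}$, so

$$\log|\mathcal N_n|=n^{o(1)},\qquad |\log Q_\theta(A)-\log Q_{\tilde\theta}(A)|\le1/n\tag{2}$$

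for every nonempty event $A$ determined by $(X^n,Z^n)$.

## 3 The universal filtering problem

A filter with lookahead $\ell\ge0$ produces estimates $\hat X_t$ that are functions of $Z^{t+\ell}$. A denoiser produces $\hat X_1,\dots,\hat X_N$ as functions of $Z^N$. In both cases the normalized cumulative loss is $L_N=\frac1N\sum_{t\le N}\Lambda(X_t,\hat X_t)$. For $0\le\ell\le\infty$ define

$$\Phi_\ell=E\min_aE\big[\Lambda(X_0,a)\,\big|\,Z_{-\infty}^{\ell}\big].$$

By stationarity, no filter with lookahead $\ell$ has expected loss below $\Phi_\ell$, and no denoiser has expected loss below $\Phi_\infty$. By martingale convergence, the Bayes rules for $P$ attain these values in the limit. In particular, $\Phi_0$ is the benchmark of [7]. A scheme is *universal* if it attains the relevant value for every stationary ergodic source, without depending on the source.

## 4 Universal filtering by maximum likelihood

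### 4-A Description of the filter

Given an admissible schedule and ML estimators $\theta_n$, set

$$\hat X_t=B\big(Q_{\theta_{t+\ell}}(X_t=\cdot\,|Z^{t+\ell})\big).\tag{3}$$

For $\ell=0$ this is the forward recursion followed by the Bayes response.

**Theorem 1.** *Let $\Pi$ have full row rank. For every stationary ergodic source and every fixed $\ell\ge0$, the filter (3) satisfies:*

*(a) $L_N\to\Phi_\ell$ a.s.;*

*(b) $EL_N\to\Phi_\ell$;*

*(c) $\frac1N\sum_{t\le N}\big\|Q_{\theta_{t+\ell}}(X_t=\cdot\,|Z^{t+\ell})-P(X_t=\cdot\,|Z^{t+\ell})\big\|\to0$ a.s.*

The allowed growth of the order is sharp in the following sense, proved in Appendix 3.

**Proposition 1.** *Consider Hamming loss and the binary symmetric channel with crossover probability $\epsilon\in(0,1/2)$. Let the schedule be constant on dyadic blocks, with $\delta_n\to0$, $k_n\log(1/\delta_n)=o(n)$ and $k_n\ge4\log n/\log\frac1{1-\epsilon}$. Then the filter (3), with exact ML and $\ell=0$, has $L_N\to\epsilon$ a.s. for every source. For an i.i.d. Bernoulli$(p)$ source with $p<\epsilon$, the optimum is $\Phi_0=p$.*

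### 4-B Intuition and proof sketch

The ergodic theorem has no rate, so it cannot show that a model of growing order fitted to the past suits the future. We use instead the "be the leader" argument of online learning [9, 10]. The ML parameter fitted *after* seeing the next symbols predicts them well, by a telescoping sum. It remains to show that the parameter fitted before seeing them predicts in nearly the same way.

This is not automatic, since the log-likelihood is not concave and its maximizer can jump. The usual remedy is to add random perturbations [9–11]. Here the channel supplies them. We prove that, whatever the clean sequence is, the noise makes it unlikely that two models with different predictions are both near the maximum.

The idea that random weights isolate an optimum goes back to [12]. Unperturbed empirical risk minimization on smoothed data was analyzed in [13] for well-specified models, whereas our models are misspecified.

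### 4-C Proof of the theorem

Lemmas 1–4 establish stability, Lemma 5 evaluates the maximal likelihood, and Lemma 6 passes from output probabilities to losses. The rank of $\Pi$ matters only in Lemma 2, in equation (6), and in part (c).

Given nonnegative functions $\phi_1,\dots,\phi_m$ on $\mathcal A$, none identically zero, let

$$\mu_{\theta,\phi}(x^m)\propto Q_\theta(x^m)\prod_i\phi_i(x_i).$$

An observation $Z_i=z$ corresponds to $\phi_i=\Pi_z$, and an unobserved site to $\phi_i\equiv1$. The first lemma is a version of classical HMP forgetting [14].

**Lemma 1 (Forgetting).** *Let $\theta\in\Theta(k,\delta)$. If $\phi$ and $\phi'$ agree at all sites within distance $g$ of an interval $I$, then the laws of $X_I$ under $\mu_{\theta,\phi}$ and $\mu_{\theta,\phi'}$ are at distance at most*

$$\kappa(g)=4(1-\delta^k)^{\lfloor g/k\rfloor}.$$

For $\Theta_n$ we take $g_n=k_n\lceil\delta_n^{-k_n}\log^2n\rceil$. Then $g_n=n^{o(1)}$ and $\kappa(g_n)\le4e^{-\log^2n}$. We compare models by the pseudometric

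$$\Delta_n(\theta,\theta')=\max_{\sqrt n<t\le m\le n}\ \max_{z\in\mathcal Z^m}\big\|Q_\theta(Z_t=\cdot\,|z_{\setminus t})-Q_{\theta'}(Z_t=\cdot\,|z_{\setminus t})\big\| .$$

By (2) and (F1), $\Delta_n(\theta,\tilde\theta)\le4/n$. The next lemma says that models with different predictions can be told apart in every short window.

**Lemma 2 (Separation).** *There are $r_n=o(\log n)$, $A_n=n^{o(1)}$ and $\eta_n\to0$ with the following property. For large $n$, all $\theta,\theta'\in\Theta_n$, all $z\in\mathcal Z^n$ and every interval $I\subset[1,n]$ of $r_n$ sites,*

$$\Delta_n(\theta,\theta')\le A_n\big\|Q_\theta(Z_I=\cdot\,|z_{I^c})-Q_{\theta'}(Z_I=\cdot\,|z_{I^c})\big\|+\eta_n .$$

**Lemma 3 (Isolation).** *Let $\xi_1,\dots,\xi_J$ be independent and let $\mathcal N$ be finite. For $\theta\in\mathcal N$ put*

$$F(\theta)=a(\theta)+\sum_{j=1}^Jf_j(\theta,\xi_j),$$

*where each $f_j(\theta,\cdot)$ takes values in an interval of length $G$. Let $\hat\theta$ maximize $F$, and for fixed $\theta,\theta'$ define*

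$$d(\theta,\theta')^2=\frac1J\sum_j\operatorname{Var}\big(f_j(\theta,\xi_j)-f_j(\theta',\xi_j)\big).$$

*If $0<G\le\Gamma$ and $8\Gamma\le s\sqrt J$, then*

$$\Pr\big(\exists\theta:\ F(\theta)\ge F(\hat\theta)-\Gamma,\ d(\theta,\hat\theta)\ge s\big)\le\frac{136\,\Gamma G\sqrt{\log(2|\mathcal N|)}}{s^2\sqrt J}.$$

Lemmas 1 and 2 are proved in Appendix 1, and Lemma 3 in Appendix 2.

**Lemma 4 (Stability).** *Let $\omega_n=\max_{\theta,\theta'\in S_n}\Delta_n(\theta,\theta')$. There is $c>0$ such that, for large $n$ and every clean sequence $x^n$,*

$$\Pr(\omega_n>2\eta_n+n^{-c}\mid X^n=x^n)\le n^{-c}.$$

*Consequently $E\omega_n\to0$, and $\frac1N\sum_{n\le N}\omega_n\to0$ a.s.*

*Proof.* Write $r=r_n$ and $g=g_n$. Place $J=\lfloor n/(r+g)\rfloor=n^{1-o(1)}$ intervals $I_j$ of $r$ sites in $[1,n]$, separated by gaps of $g$ sites. Condition on $x^n$ and on the outputs outside these intervals. The words $\xi_j=Z_{I_j}$ are then independent, and take each value with probability at least $\pi^r=n^{-o(1)}$.

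Let $z^\circ$ be obtained from $Z^n$ by writing one fixed word $u_0$ in every $I_j$. Define

$$f_j(\theta,u)=\log Q_\theta(Z_{I_j}=u\,|\,z^\circ_{I_j^c})\in[-G,0],\qquad G=r\log(1/\pi).$$

Change $z^\circ$ into $Z^n$ one interval at a time. The $j$th change adds to the log-likelihood the difference of two conditional log-probabilities, those of $\xi_j$ and of $u_0$. The conditioning sequence agrees with $z^\circ$ within distance $g$ of $I_j$. By Lemma 1, replacing it with $z^\circ$ alters each log-probability by at most $\kappa(g)\pi^{-r}$.

Set $a(\theta)=\log Q_\theta(z^\circ)-\sum_jf_j(\theta,u_0)$ and $F(\theta)=a(\theta)+\sum_jf_j(\theta,\xi_j)$. For large $n$ we obtain

$$|\log Q_\theta(Z^n)-F(\theta)|\le2J\kappa(g)\pi^{-r}\le1\qquad(\theta\in\Theta_n).$$

Let $\hat\theta$ maximize $F$ on $\mathcal N_n$. By (2), every $\theta\in S_n$ has $F(\tilde\theta)\ge F(\hat\theta)-2n^\gamma$.

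Put $\zeta=(1-2\gamma)/8$, and apply Lemma 3 with $\Gamma=2n^\gamma$ and $s=n^{-\zeta}$. Its hypotheses hold for large $n$. The exceptional event has probability at most

$$n^{\gamma+2\zeta-1/2+o(1)}=n^{-2\zeta+o(1)}.$$

Outside this event, $d(\tilde\theta,\hat\theta)<s$ for every $\theta\in S_n$. Thus for some $j$ the function $h=f_j(\tilde\theta,\cdot)-f_j(\hat\theta,\cdot)$ has variance below $s^2$, and therefore oscillation at most $2s\pi^{-r/2}$. Since $h$ is the log-ratio of two probability vectors, $\min h\le0\le\max h$, so $|h|\le2s\pi^{-r/2}$. By (F1) and Lemma 2,

$$\Delta_n(\tilde\theta,\hat\theta)\le4A_ns\pi^{-r/2}+\eta_n=n^{-\zeta+o(1)}+\eta_n .$$

The triangle inequality gives the first claim with $c=\zeta/2$.

Since $\omega_n\le2$, it follows that $E\omega_n\to0$. Let $\mathcal E_n=\{\omega_n>2\eta_n+n^{-c}\}$. Then $\sum_nP(\mathcal E_n)/n<\infty$, so $\sum_n1_{\mathcal E_n}/n<\infty$ a.s. Kronecker's lemma gives the last claim. ∎

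**Lemma 5 (Maximal likelihood).** *Let $R_n(m)=V_n(m)-\log P(Z^m)$. Then $\frac1n\max_{m\le n}|R_n(m)|\to0$ a.s. and in mean.*

*Proof.* For each $\theta$ and $m$, the ratio $Q_\theta(Z^m)/P(Z^m)$ has mean one. By Markov's inequality and the Borel–Cantelli lemma, a.s. for large $n$ it is at most $n^3|\mathcal N_n|$ for all $m\le n$ and $\theta\in\mathcal N_n$. With (2), this gives $\max_{m\le n}R_n(m)\le n^{o(1)}$.

For the lower bound, fix $k$ and $\varepsilon\in(0,1)$, and put

$$\theta(a|s)=(1-\varepsilon)P(X_0=a|X_{-k}^{-1}=s)+\varepsilon/M,$$

with any version of the conditional law. The law $Q_\theta$ is represented in $\Theta_n$ for all large $n$. The ratio $Q_\theta(X^m|Z^m)/P(X^m|Z^m)$ has mean at most one, so a.s. it is eventually at most $m^2$. Because both laws use the same channel, Bayes' rule then gives

$$\log\frac{Q_\theta(Z^m)}{P(Z^m)}\ge\log\frac{Q_\theta(X^m)}{P(X^m)}-2\log m .$$

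Divide by $m$. By the ergodic and Shannon–McMillan–Breiman theorems, the right side converges a.s. to a limit that is at least

$$H(X_0|X_{-\infty}^{-1})-H(X_0|X_{-k}^{-1})+\log(1-\varepsilon).$$

This tends to zero as $k\to\infty$ and $\varepsilon\to0$. The bound $|R_n(m)|\le m\log(1/\pi)$ handles small $m$ and gives convergence in mean. ∎

For the last lemma, fix $a_0\in\hat{\mathcal A}$ and put $\tilde\Lambda(x,a)=\Lambda(x,a)-\Lambda(x,a_0)$. For $t\le m$ and an input law $Q$, write

$$\alpha=P(Z_t=\cdot\,|Z^m_{\setminus t}),\qquad \alpha^Q=Q(Z_t=\cdot\,|Z^m_{\setminus t}).\tag{4}$$

If $\beta^Q=Q(X_t=\cdot\,|Z^m_{\setminus t})$, then memorylessness gives

$$\alpha^Q=\beta^Q\Pi,\qquad Q(X_t=x|Z^m)=\frac{\beta^Q(x)\Pi(x,Z_t)}{\alpha^Q(Z_t)}.\tag{5}$$

By full row rank, there are vectors $h_{a,z}\in\mathbb R^{\mathcal Z}$ with

$$\sum_b\Pi(x,b)h_{a,z}(b)=\tilde\Lambda(x,a)\Pi(x,z)\quad\text{for all }x.\tag{6}$$

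Let $H=\max_{a,z,b}|h_{a,z}(b)|$. Part (b) below uses unbiased loss estimates, as in [2].

**Lemma 6 (From outputs to losses).**

*(a) If $\hat a=B(Q(X_t=\cdot\,|Z^m))$, where $Q$ may be selected using $Z^m$, then*

$$E[\Lambda(X_t,\hat a)|Z^m]-\min_aE[\Lambda(X_t,a)|Z^m]\le(2H/\pi)\,\|\alpha-\alpha^Q\|.$$

*(b) For any filter with lookahead $\ell$, let $e_t=\tilde\Lambda(X_t,\hat X_t)$. Then $\frac1N\sum_{t\le N}\big(e_t-E[e_t|Z^{t+\ell}]\big)\to0$ a.s.*

*Proof.* (a) By (5) and (6), the posterior mean of $\tilde\Lambda(X_t,a)$ under $Q$ is $\langle\alpha^Q,h_{a,Z_t}\rangle/\alpha^Q(Z_t)$, and likewise under $P$. Let $a^*$ be optimal under $P$. Since $\hat a$ minimizes $\langle\alpha^Q,h_{a,Z_t}\rangle$, the excess is at most

$$\langle\alpha-\alpha^Q,\ h_{\hat a,Z_t}-h_{a^*,Z_t}\rangle/\alpha(Z_t).$$

(b) Let $a_t(z)$ be the decision the filter would make if $Z_t$ were replaced by $z$. It is a function of $Z^{t+\ell}_{\setminus t}$. Put $\hat e_t=\sum_zh_{a_t(z),z}(Z_t)$.

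By (6), $e_t$ and $\hat e_t$ have the same conditional mean given $Z^{t+\ell}_{\setminus t}$ and the whole clean signal $X$. Thus (F3) applies to $e_t-\hat e_t$ with $\mathcal G_t=\sigma(X,Z^t)$. It also applies to $\hat e_t-E[e_t|Z^{t+\ell}]$ with $\mathcal G_t=\sigma(Z^t)$. Adding the two limits proves the claim. ∎

**Proof of Theorem 1.** Finitely many initial terms do not affect the limits, so take $n$ large. Put $U_n=Z_{n-\ell}^n$ and

$$p_n=P(U_n=\cdot\,|Z^{n-\ell-1}),\qquad q_{n,\theta}=Q_\theta(U_n=\cdot\,|Z^{n-\ell-1}).$$

Let $\theta_n^+$ and $\theta_n^-$ be exact maximizers over $\Theta_n$ for $Z^n$ and $Z^{n-\ell-1}$, each chosen as a function of its own data. Both belong to $S_n$. Each $q_{n,\theta}(u)$ is a product of $\ell+1$ one-step conditional probabilities, all at least $\pi$. Hence

$$\Big|\log\frac{q_{n,\theta}(u)}{q_{n,\theta'}(u)}\Big|\le\frac{(\ell+1)\omega_n}{\pi}\qquad(\theta,\theta'\in S_n).\tag{7}$$

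Since $\log Q_{\theta_n^+}(Z^n)=V_n(n)$ and $\log Q_{\theta_n^+}(Z^{n-\ell-1})\le V_n(n-\ell-1)$,

$$\log\frac{p_n(U_n)}{q_{n,\theta_n^+}(U_n)}\le R_n(n-\ell-1)-R_n(n).$$

Within a dyadic block, $R_n(m)$ does not depend on $n$. The sum of the right side over any initial part of the $i$th block therefore telescopes to at most $2(\ell+1)$ terms. Each is $o(2^i)$ a.s. by Lemma 5. Summing over blocks, and using (7) and Lemma 4, we get

$$\limsup_{N\to\infty}\frac1N\sum_{n\le N}\log\frac{p_n(U_n)}{q_{n,\theta_n^-}(U_n)}\le0\quad\text{a.s.}$$

The summands are bounded and $Z^n$-measurable. Their conditional means given $Z^{n-\ell-1}$ are $D(p_n\|q_{n,\theta_n^-})\ge0$. By (F3), these divergences have Cesàro limit zero. Pinsker's inequality, Cauchy–Schwarz, and a second use of (7) and Lemma 4 give

$$\frac1N\sum_{n\le N}\|p_n-q_{n,\theta_n}\|\to0\quad\text{a.s.}$$

Now condition on the last $\ell$ symbols of $U_n$. Let $\alpha_t$ and $\hat\alpha_t$ be the vectors (4) with $m=t+\ell$ and $Q=Q_{\theta_{t+\ell}}$. By (F2),

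$$\frac1N\sum_{t\le N}\|\alpha_t-\hat\alpha_t\|\to0\quad\text{a.s.}\tag{8}$$

Multiplying by a right inverse of $\Pi$ and using (5) and (F2) proves (c).

By (8) and both parts of Lemma 6,

$$\frac1N\sum_{t\le N}\Big(\tilde\Lambda(X_t,\hat X_t)-\min_aE[\tilde\Lambda(X_t,a)|Z^{t+\ell}]\Big)\to0\quad\text{a.s.}$$

Apply (F4) to $g_t=\min_aE[\tilde\Lambda(X_0,a)|Z_{1-t}^{\ell}]$, which converges by the martingale convergence theorem. The average of the minima then tends to $\Phi_\ell-E\Lambda(X_0,a_0)$. Adding the ergodic average of $\Lambda(X_t,a_0)$ proves (a). Bounded convergence gives (b). ∎

## 5 Extension: Universal denoising

By Lemma 6(a), denoising requires accurate two-sided conditional probabilities. Relative entropy does not control these in general.

For example, send fair bits through a binary symmetric channel with crossover probability $1/4$, and assign to the output the probability

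$$q(z^n)=2^{-n}\big(1+\tfrac12(-1)^{z_1+\dots+z_n}\big).$$

Then $D(P_{Z^n}\|q)\le\log2$, but $q(z_t|z_{\setminus t})=1/4$ for every $t$ when the parity is odd. The denoiser obtained by inverting the channel flips all symbols in that case, and keeps them otherwise. Its expected Hamming loss is $1/2$, while the optimum is $1/4$.

We show that this cannot happen when the assumed law is itself a channel output. Earlier results of a related kind express relative entropy as an integral of estimation errors over noise levels [15], or bound regret by Hellinger distance for scalar Gaussian mixtures [16]. The inequality below holds at a single noise level and for dependent coordinates.

Let $\alpha_t$ and $\alpha_t^Q$ be the vectors (4) with $m=n$. For an integer $w\ge0$ put

$$p_t=P\big(Z_t=\cdot\,\big|\,Z_s:\ 1\le s\le n,\ 0<|s-t|\le w\big),\qquad \varepsilon_n(w)=\frac1n\sum_{t\le n}E\|\alpha_t-p_t\| .$$

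For a stationary source, conditional Jensen and martingale convergence give

$$\limsup_{n\to\infty}\varepsilon_n(w)\le E\big\|P(Z_0=\cdot\,|Z_s:s\ne0)-P(Z_0=\cdot\,|Z_{-w}^{-1},Z_1^w)\big\|\xrightarrow[w\to\infty]{}0.\tag{9}$$

**Theorem 2.** *Let $\Pi$ have any rank, and let $P,Q$ be any two input laws on $\mathcal A^n$. For every $w\ge0$,*

$$\frac1n\sum_{t\le n}E\,\chi^2(\alpha_t\|\alpha_t^Q)\le\frac1\pi\left(\varepsilon_n(w)+\sqrt{\frac{(w+1)\,D(P_{Z^n}\|Q_{Z^n})}{2n}}\right).$$

Here $\chi^2(\alpha\|\alpha')=\sum_b\alpha(b)^2/\alpha'(b)-1$. It dominates both $\|\alpha-\alpha'\|^2$ and $D(\alpha\|\alpha')$. In particular, the theorem bounds the normalized erasure divergence $\frac1n\sum_tED(\alpha_t\|\alpha^Q_t)$.

*Proof.* Define

$$W(x^n,z^n)=\sum_{t\le n}\Big(\frac{p_t(z_t)}{\Pi(x_t,z_t)}-1\Big).$$

Fix $x^n$, and let $Z^n$ be its channel output. The $t$th term has mean zero given $Z^n_{\setminus t}$, and lies in an interval of length $1/\pi$. The terms in one residue class modulo $w+1$ are independent given the outputs outside that class. Hoeffding's lemma within each class and Hölder's inequality across the classes give, for $\tau>0$,

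$$E\big[e^{\tau W}\,\big|\,X^n=x^n\big]\le e^{\psi},\qquad\psi=\frac{(w+1)\tau^2n}{8\pi^2}.$$

Therefore the function

$$Q'(z^n)=\sum_{x^n}Q(x^n,z^n)\,e^{\tau W(x^n,z^n)-\psi}$$

has total mass at most one. By (5), $E_Q[1/\Pi(X_t,z_t)\,|\,Z^n=z^n]=1/\alpha_t^Q(z_t)$. Jensen's inequality under the posterior $Q(\cdot|z^n)$ thus gives, for every $z^n$,

$$\sum_{t\le n}\Big(\frac{p_t(z_t)}{\alpha^Q_t(z_t)}-1\Big)\le\frac{(w+1)\tau n}{8\pi^2}+\frac1\tau\log\frac{Q'(z^n)}{Q(z^n)}.\tag{10}$$

Next, let $\bar\alpha$ be any probability vector that is a function of $Z^n_{\setminus t}$ and has entries at least $\pi$. Averaging over $Z_t$ first,

$$E\Big[\frac{p_t(Z_t)}{\bar\alpha(Z_t)}-1\Big]=E\sum_b\frac{\alpha_t(b)p_t(b)}{\bar\alpha(b)}-1\ \ge\ E\chi^2(\alpha_t\|\bar\alpha)-\frac{E\|\alpha_t-p_t\|}{\pi}.\tag{11}$$

Take expectations in (10), and use (11) with $\bar\alpha=\alpha_t^Q$. Since $Q'$ has mass at most one, $E\log(Q'(Z^n)/Q(Z^n))\le D(P_{Z^n}\|Q_{Z^n})$. Optimizing over $\tau$ finishes the proof. ∎

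**Theorem 3.** *Let $\Pi$ have full row rank. The denoiser $\hat X_t=B(Q_n(X_t=\cdot\,|Z^n))$, $t\le n$, satisfies $EL_n\to\Phi_\infty$ in each of the following cases:*

*(a) the source is stationary, and the $Q_n$ are nonrandom input laws with $D(P_{Z^n}\|(Q_n)_{Z^n})=o(n)$;*

*(b) the source is stationary and ergodic, and $Q_n=Q_{\theta_n}$ for an ML estimator with an admissible schedule.*

*Proof.* By Lemma 6(a), it suffices to show that

$$\frac1n\sum_{t\le n}E\|\alpha_t-\alpha_t^{Q_n}\|\to0.\tag{12}$$

In case (a), this follows from Theorem 2 and (9), by letting first $n\to\infty$ and then $w\to\infty$.

In case (b) the model depends on the data, so we start from the pointwise bound (10). Apply it to $Q=Q_{\tilde\theta_n}$, where $\tilde\theta_n\in\mathcal N_n$. Each $Q'_\theta$ has mass at most one, so Jensen's inequality gives

$$E\log\frac{Q'_{\tilde\theta_n}(Z^n)}{P(Z^n)}\le\log E\sum_{\theta\in\mathcal N_n}\frac{Q'_\theta(Z^n)}{P(Z^n)}\le\log|\mathcal N_n|=o(n).$$

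By (2) and Lemma 5,

$$E\log\frac{P(Z^n)}{Q_{\tilde\theta_n}(Z^n)}\le E|R_n(n)|+n^\gamma+1=o(n).$$

Divide (10) by $n$, take expectations, and let $n\to\infty$ and then $\tau\to0$. For each $w$ we obtain

$$\limsup_{n\to\infty}\frac1n\sum_{t\le n}E\Big[\frac{p_t(Z_t)}{\alpha_t^{Q_{\tilde\theta_n}}(Z_t)}-1\Big]\le0.\tag{13}$$

To use (11), we must remove the dependence of the parameter on $Z_t$. Let $\theta^{(t)}$ be an exact maximizer over $\Theta_n$ for the sequence $Z^n$ with $Z_t$ replaced by a fixed letter. Changing one letter changes every log-likelihood by at most $\log(1/\pi)$. Hence $\theta^{(t)}\in S_n$ for large $n$.

The vector $\bar\alpha_t=\alpha_t^{Q_{\theta^{(t)}}}$ is a function of $Z^n_{\setminus t}$. For $t>\sqrt n$, it is within $\omega_n+4/n$ of both $\alpha_t^{Q_{\tilde\theta_n}}$ and $\alpha_t^{Q_{\theta_n}}$. All these vectors have entries at least $\pi$, and $E\omega_n\to0$ by Lemma 4. So (13) remains true with $\bar\alpha_t$ in the denominator.

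Now (11) and (9) show that $\frac1n\sum_tE\chi^2(\alpha_t\|\bar\alpha_t)\to0$. Replacing $\bar\alpha_t$ by $\alpha_t^{Q_{\theta_n}}$ proves (12). ∎

## 6 Extension: Channels that are not invertible

We first simplify the reconstruction alphabet. Merge equal columns of $\Lambda$, and delete each letter that is never the unique minimizer of $\langle v,\lambda_a\rangle$ for a probability vector $v$. Vectors with a unique minimizer are dense, so no Bayes risk changes. From now on $B$ uses only the remaining letters. Consider the condition

$$(\lambda_a-\lambda_b)\odot\Pi_z\ \text{ lies in the column space of }\Pi\quad\text{for all remaining }a,b\text{ and all }z.\tag{U}$$

This is the analogue of global observability in partial monitoring [17], and the proof of necessity below follows that idea.

Condition (U) is weaker than full row rank. For example, suppose three rows of $\Pi$ span a plane, a fourth lies outside it, and the task is to decide whether the fourth input was sent. Then (U) holds although the source law cannot be identified.

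**Theorem 4.** *Let $\Pi$ have any rank.*

*(a) Suppose (U) holds and the schedule is admissible with $k_n\delta_n^{-k_n}=o(\log n)$. Then the conclusions of Theorem 1(a), Theorem 1(b) and Theorem 3 hold.*

*(b) Suppose (U) fails. Then there are two i.i.d. sources and $c>0$ such that, for every $N$, every filter or denoiser, even a randomized one, has $EL_N$ at least $c$ above the optimum for one of them.*

*Proof.* (a) Condition (U) provides the vectors in (6). It remains to prove Lemma 2 without the rank assumption.

The growth condition allows us to choose $g=o(\log n)$ with $\kappa(g)\to0$. Let $r_n=2g+1$, and let $I$ have centre $i_0$. Take any $t,m$ and $z'\in\mathcal Z^m$ from the definition of $\Delta_n$. Translate the observations of $z'_{\setminus t}$ within distance $g$ of $t$ to the corresponding positions around $i_0$.

Condition $Q_\theta(Z_I=\cdot\,|z_{I^c})$ on these translated observations. By the pinning observation in Appendix 1, the resulting law of $Z_{i_0}$ is within $2\kappa(g)$ of $Q_\theta(Z_t=\cdot\,|z'_{\setminus t})$. The same holds for $\theta'$. The conditioning event has probability at least $\pi^{r_n}$. By (F2), Lemma 2 holds with $A_n=2\pi^{-r_n}$ and $\eta_n=4\kappa(g)$.

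(b) Call two remaining letters *adjacent* if they are the only remaining minimizers at some strictly positive vector $v$. No three remaining columns are collinear, since the middle one would have been deleted. Triple ties therefore lie in finitely many subspaces of codimension two, which a generic segment in the positive orthant avoids. It follows that any two remaining letters are joined by a chain of adjacent ones.

Differences of columns telescope along such a chain. So (U) fails for some $z$ and some adjacent pair $a,b$, tied at a positive vector $v$. There is then a row vector $y$ with

$$y\Pi=0,\qquad\langle y,(\lambda_a-\lambda_b)\odot\Pi_z\rangle\ne0.$$

The entries of $y$ sum to zero, because the rows of $\Pi$ sum to one. Let $\mu(x)\propto v(x)/\Pi(x,z)$ be a probability vector, and put $\mu^\pm=\mu\pm sy$ with $s>0$ small.

The i.i.d. sources with marginals $\mu^\pm$ have the same output law. Given $Z_t=z$, the unique remaining Bayes response is $a$ for one source and $b$ for the other. No deleted letter is optimal at either posterior. Indeed, its excess loss would be a linear function that is nonnegative near a positive vector and vanishes there, so its column would equal $\lambda_a$ or $\lambda_b$.

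Thus, when $Z_t=z$, the two conditional excess losses of any decision add up to at least a positive constant. This event has the same positive probability at every $t$, and the claim follows. ∎

## 7 Conclusion and future work

For positive channels, an ML hidden Markov model of growing order yields a universal filter and a universal denoiser whenever any such scheme exists. No positivity of the source and no added randomness are needed.

Several limitations remain. As in [7], we assume that the likelihood is maximized globally, though here only to within $n^\gamma$. Nothing is proved about local optima of the EM algorithm. Our filter is refitted more often than that of [7], and we do not know whether their sparse refitting times can be combined with a prescribed growing order. For denoising we obtain convergence of the expected loss only. Channels with zeros or with memory, and lookaheads that grow but are shorter than the block, are not treated.

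## Appendix 1

**Proof of Lemma 1.** Suppose first that the weights differ only at sites up to $i$, and that $I$ starts after $i+g$. Group the sites after $i$ into blocks of length $k$.

Given all earlier symbols, of which $s$ denotes the last $k$, the next block has a law proportional to $\theta(y|s)\,w(y)$. Here $\theta(y|s)\in[\delta^k,1]$ is the $k$-step path probability. The nonnegative function $w$ depends neither on $s$ nor on the weights up to site $i$. Thus the transition kernel is the same under both measures, and dominates $\delta^kw/\sum_yw(y)$.

Couple the two chains using this common component. After $\lfloor g/k\rfloor$ blocks, they have failed to meet with probability at most $(1-\delta^k)^{\lfloor g/k\rfloor}$. Once they meet, they can be kept equal. The laws of $X_I$ are therefore within $\kappa(g)/2$.

If the weights differ only to the right, run the blocks backwards. Given all later symbols, a block ending at $j$ has a law proportional to

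$$w(y)\prod_{t=j+1}^{\min(j+k,m)}\theta(x_t|x_{t-k}^{t-1}),$$

where $w$ depends only on the weights up to $j$. The product again lies in $[\delta^k,1]$, so the same coupling applies. Changing one side at a time proves the lemma. ∎

**Pinning.** Let $t>g$. Extend the horizon beyond $t+g+k$ with weights equal to one, which changes no marginal. Now replace every weight outside $[t-g,t+g]$ by the indicator of the letter $0$. By Lemma 1, the law of $X_t$ moves by at most $\kappa(g)$. The pinned law on the window is proportional to

$$\prod_{i=t-g}^{t+g+k}\theta(x_i|x_{i-k}^{i-1})\prod_{i=t-g}^{t+g}\phi_i(x_i),\qquad x_i=0\text{ outside the window}.\tag{14}$$

It depends on the weights in the window but not on the window's position.

**Proof of Lemma 2.** Write $k=k_n$, $\delta=\delta_n$, $g=g_n$, and take $r=r_n=2k+1$. Let $\sigma$ be the distance on the right side of the lemma, and put $\nu_\theta=Q_\theta(X_I=\cdot\,|z_{I^c})$.

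The conditional law of $Z_I$ is $\nu_\theta\Pi^{\otimes r}$. If $K$ is the largest row norm of a right inverse of $\Pi$, then $\|\nu_\theta-\nu_{\theta'}\|\le K^r\sigma$.

Changing the clean symbols in $I$ affects at most $r+k$ transition factors. Hence every entry of $\nu_\theta$ and $\nu_{\theta'}$ is at least $M^{-r}\delta^{r+k}$, and

$$\max_y\Big|\log\frac{\nu_\theta(y)}{\nu_{\theta'}(y)}\Big|\le\eta:=(KM)^r\delta^{-r-k}\sigma .$$

For $y\in\mathcal A^{2k+1}$, let $\rho_\theta(y)=\prod_{i=k+1}^{2k+1}\theta(y_i|y_{i-k}^{i-1})$. These are exactly the transition factors that involve the central symbol. If $y$ and $y'$ differ only at the centre, then

$$\nu_\theta(y)/\nu_\theta(y')=\rho_\theta(y)/\rho_\theta(y').$$

So the logarithm of this ratio changes by at most $2\eta$ when $\theta$ is replaced by $\theta'$.

Changing one symbol in (14) multiplies its first product by just such a ratio. Any two configurations of the window are joined by at most $2g+1$ single changes. The pinned laws for $\theta$ and $\theta'$ therefore agree within a factor $e^{2(2g+1)\eta}$, for any common weights.

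For large $n$, every $t>\sqrt n$ exceeds $g$. Pinning and (F1), together with the fact that applying $\Pi$ does not increase distances, give

$$\Delta_n(\theta,\theta')\le2\kappa(g)+4(2g+1)(KM)^r\delta^{-r-k}\sigma .$$

By (1), the coefficient of $\sigma$ is $n^{o(1)}$. ∎

## Appendix 2

**Proof of Lemma 3.** By moving constants into $a$, assume $Ef_j(\theta,\xi_j)=0$. Put

$$S(\theta)=\sum_jf_j(\theta,\xi_j),\qquad Y=\max_\theta|S(\theta)|.$$

Hoeffding's lemma and the usual maximal inequality give $EY\le G\sqrt{J\log(2|\mathcal N|)/2}$.

Let $\rho=64\Gamma^2/(Js^2)\le1$. Form $\xi'$ by replacing each $\xi_j$, independently and with probability $\rho$, by a fresh copy. Let $F'$ be the corresponding objective. Then $\xi'$ has the same law as $\xi$, and

$$E[F'(\theta)|\xi]=F(\theta)-\rho S(\theta).$$

Let $\mathcal E$ be the event in the lemma. On $\mathcal E$, choose a witness $\theta$ as a function of $\xi$, and put $T=F'(\theta)-F'(\hat\theta)$. Then

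$$\max F'\ge F'(\hat\theta)+1_{\mathcal E}\,T_+ .\tag{15}$$

Condition on $\xi\in\mathcal E$. The mean of $T$ is at least $-\Gamma-2\rho Y$. Its centred version $T^\circ$ is a sum of independent centred terms bounded by $2G$. The variance of a mixture is at least the weight of one component times that component's variance. Hence the variance $v$ of $T$ satisfies

$$v\ge\rho J\,d(\theta,\hat\theta)^2\ge64\Gamma^2 .$$

The fourth moment of $T^\circ$ is at most $3v^2+4G^2v\le4v^2$. Hölder's inequality gives

$$E[\,|T^\circ|\mid\xi]\ge\frac{v^{3/2}}{(4v^2)^{1/2}}=\frac{\sqrt v}2 .$$

Since $T^\circ$ is centred, $E[T^\circ_+|\xi]\ge\sqrt v/4\ge2\Gamma$. Consequently $E[T_+|\xi]\ge\Gamma-2\rho Y$ on $\mathcal E$.

Taking expectations in (15),

$$E\max F=E\max F'\ge E\max F+\Gamma\Pr(\mathcal E)-3\rho EY .$$

Thus $\Pr(\mathcal E)\le3\rho EY/\Gamma$. Substituting the bound on $EY$ and using $192/\sqrt2<136$ finishes the proof. ∎

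## Appendix 3

**Proof of Proposition 1.** Write $k=k_n$. Given the past, each output letter has probability at most $1-\epsilon$. Two given words of length $k$ in $Z^n$, overlapping or not, therefore coincide with probability at most $(1-\epsilon)^k\le n^{-4}$. By the Borel–Cantelli lemma, a.s. for large $n$ the contexts $Z_{t-k}^{t-1}$, $k<t\le n$, are all distinct.

Some $\theta\in\Theta_n$ then has $\theta(Z_t|Z_{t-k}^{t-1})=1-\delta_n$ for all these $t$. Keeping only the clean path $x^m=Z^m$ in the likelihood gives, for $m\le n$,

$$k\log\delta_n+m\log\big((1-\delta_n)(1-\epsilon)\big)\le V_n(m)\le m\log(1-\epsilon).$$

Hence $V_n(m)=m\log(1-\epsilon)+o(n)$, uniformly in $m\le n$.

For exact ML, $-\log Q_{\theta_n}(Z_n|Z^{n-1})\le V_n(n-1)-V_n(n)$. Telescoping on dyadic blocks yields

$$\sum_{n\le N}\log\frac{1-\epsilon}{Q_{\theta_n}(Z_n|Z^{n-1})}=o(N),$$

where every term is nonnegative.

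Let $b_n$ be the probability that $Q_{\theta_n}(X_n=\cdot\,|Z^{n-1})$ assigns to the observed letter $Z_n$. Then $Q_{\theta_n}(Z_n|Z^{n-1})=\epsilon+(1-2\epsilon)b_n$. It follows that $b_n>1/2$ for all but $o(N)$ of the indices $n\le N$. At these indices the filter outputs $Z_n$, so $L_N\to\epsilon$ a.s.

For an i.i.d. Bernoulli$(p)$ source with $p<\epsilon$, the Bayes response is always $0$, so $\Phi_0=p$. ∎
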